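\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.3cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{col}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{question}{Question}
\newtheorem*{repA}{Theorem \ref{local}}
\newtheorem*{repB}{Theorem \ref{degree}}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\newcommand{\claim}[1]{\medskip\emph{Claim #1:}}
\newcommand{\pf}{\medskip\emph{Proof:} }
\newcommand{\qedclaim}{\hfill{\tiny$\blacksquare$}\medskip}

\title{Strongly minimal and $K_4$-free co-critical graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent A non-complete graph is co-critical if its edges can be $2$-coloured without a monochromatic triangle, but not after any new edge is added. Answering a question of Ne\v{s}et\v{r}il, Galluccio, Simonovits and Simonyi found infinitely many $K_5$-free co-critical graphs that stop being co-critical when any vertex is deleted. Their work left open whether infinitely many co-critical graphs have no co-critical proper subgraph at all, and whether a co-critical graph can be $K_4$-free. We answer both questions affirmatively, and prove the analogous results for any number of colours and any forbidden cliques. We also show that the least maximum degree of a co-critical graph on $n$ vertices is $\Theta(\sqrt n)$, improving Szab\'o's bound $O(n^{3/4})$.
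\end{abstract}

\section{Introduction}

Fix integers $k\ge2$ and $t_1,\dots,t_k\ge3$, and let $t=\max_i t_i$. A colouring of the edges of a graph with colours from $[k]=\{1,\dots,k\}$ is \emph{good} if there is no $K_{t_i}$ in colour $i$ for any $i$. A non-complete graph $G$ is \emph{co-critical} if it has a good colouring but $G+e$ has none for every new edge $e$. Thus the co-critical graphs are the non-complete $\mathcal F$-saturated graphs, where $\mathcal F$ is the family of Ramsey graphs for $(K_{t_1},\dots,K_{t_k})$. We refer to $k=2$, $t_1=t_2=3$ as the \emph{triangle case}.

These graphs were introduced by Ne\v{s}et\v{r}il \cite{Nes} and by Hanson and Toft \cite{HT}. See \cite{SZ} for background and \cite{CSS,Song} for recent work. The simplest example is $K_r$ minus an edge, where $r$ is the Ramsey number $R(t_1,\dots,t_k)$. In 1986 Ne\v{s}et\v{r}il asked whether, in the triangle case, infinitely many co-critical graphs are \emph{minimal}, meaning that deleting any one vertex destroys co-criticality. Galluccio, Simonovits and Simonyi \cite{GSS} showed that this is so, and their examples are $K_5$-free.

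A minimal co-critical graph may still contain a much smaller co-critical graph. A co-critical graph is \emph{strongly minimal} if none of its proper subgraphs is co-critical. The following two questions were left open by \cite{GSS}. The first is also recorded by Song and Zhang \cite{SZ}.

\begin{question}\label{q1}
Are there infinitely many strongly minimal co-critical graphs?
\end{question}

\begin{question}\label{q2}
In the triangle case, is there a $K_4$-free co-critical graph?
\end{question}

Question \ref{q2} asks for an analogue of Folkman's theorem \cite{Fol} that some $K_4$-free graph has no good colouring. The extra difficulty in both questions is maximality. A new edge can be ruled out by attaching a gadget, but the gadget brings new vertices, and hence new non-edges that must be ruled out in turn.

Call a graph \emph{$L$-locally $s$-partite} if each of its subgraphs on at most $L$ vertices has chromatic number at most $s$. Our main result shows that co-critical graphs can be locally very simple.

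\begin{theorem}\label{local}
Let $L>s\ge t$ be integers and let $X$ be an $L$-locally $s$-partite graph with a good colouring. For every large enough $n$ there is a co-critical graph $G$ with $n$ vertices and $O(n)$ edges that has the following properties.
\begin{enumerate}
\item $X$ is an induced subgraph of $G$.
\item $G$ is $K_{s+1}$-free.
\item $G$ is $L$-locally $(s+t-2)$-partite.
\end{enumerate}
\end{theorem}

Two corollaries answer Questions \ref{q1} and \ref{q2}, respectively. We write $\omega(X)$ for the clique number of $X$.

\begin{col}\label{minimal}
There are infinitely many strongly minimal co-critical graphs with clique number $t$.
\end{col}

\begin{col}\label{folkman}
Every graph $X$ with a good colouring is an induced subgraph of a co-critical graph with clique number $\max\{\omega(X),t\}$. In particular, in the triangle case there are $K_4$-free co-critical graphs.
\end{col}

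\begin{rem}\label{Kt}
These clique numbers are optimal, because every co-critical graph contains $K_t$. In a $K_t$-free graph we could give all edges a colour $i$ with $t_i=t$ and then add an edge in another colour.
\end{rem}

A third problem concerns degrees. Two non-adjacent vertices of a co-critical graph have a common neighbour, so a co-critical graph on $n$ vertices has maximum degree at least $\sqrt{n-1}$. In the triangle case, Szab\'o \cite{Sza} constructed examples with maximum degree $O(n^{3/4})$. We show that the lower bound has the right order, even when the clique number is as small as possible.

\begin{theorem}\label{degree}
For every large enough $n$ there is a $K_{t+1}$-free co-critical graph on $n$ vertices in which every vertex has degree $\Theta(\sqrt n)$.
\end{theorem}

For ordinary $K_t$-saturated graphs, maximum degree $O(\sqrt n)$ was achieved by Alon, Erd\H{o}s, Holzman and Krivelevich \cite{AEHK}.

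Our strategy comes from the work of Calbet and Freschi on saturation numbers (see the proofs of Theorem 2 and Lemma 4 in \cite{CF}), and has its roots in \cite{KT}. They build an $\mathcal F$-free skeleton, complete it to a saturated graph in an arbitrary way, and prove that the added edges are confined to a region where they do no harm. They then reach all large orders by repeating a fixed piece. We apply this to the family of Ramsey graphs. To confine the added edges we have to control every good colouring of the skeleton. We do so by folding the necessary gadgets back into the skeleton, so that they create no new vertices.

Section \ref{gadgets} prepares the gadgets. Section \ref{main} contains the proofs of Theorem \ref{local} and its corollaries, and Section \ref{degrees} the proof of Theorem \ref{degree}.

\section{Gadgets}\label{gadgets}

In this section and the next, fix integers $L>s\ge t$. We shorten ``$L$-locally'' to ``locally''. A \emph{coloured graph} is a graph with a specified good colouring, always denoted by $\chi$. Since $L>t$, whether a colouring is good can be checked on sets of at most $L$ vertices. We need five lemmas. The first lists two safe operations.

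\begin{lemma}\label{ops}
Each of the following turns locally $p$-partite coloured graphs into a locally $p$-partite coloured graph.
\begin{enumerate}
\item Gluing two graphs along a clique, possibly empty, on which their colourings agree.
\item Identifying two vertices at distance more than $L$.
\end{enumerate}
\end{lemma}

\begin{proof}
In part 1, every clique lies on one side, and proper vertex colourings of subgraphs of the two sides can be permuted to agree on their common vertices. In part 2, let $a$ and $b$ be identified to form $w$, and let $T$ be a subgraph on at most $L$ vertices containing $w$. No component of $T-w$ contains both a neighbour of $a$ and a neighbour of $b$. So $T$ is obtained by gluing subgraphs of the original graph at $w$, and part 1 applies.
\end{proof}

The second lemma is known, and much stronger results appear in \cite{HN,RR}. We include a short proof by the partite construction of Ne\v{s}et\v{r}il and R\"odl \cite{NR}. It uses the bipartite induced Ramsey theorem (see Section 9.3 of \cite{Die}): for every bipartite graph $B$ there is a bipartite graph $B'$ such that every $k$-colouring of the edges of $B'$ has a monochromatic induced copy of $B$ respecting the two sides.

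\begin{lemma}\label{ramsey}
Some locally $t$-partite graph has no good colouring.
\end{lemma}

\begin{proof}
By induction on $\ell$, we find an $\ell$-locally $t$-partite graph in which every $k$-colouring of the edges has a monochromatic $K_t$. For $\ell=t$ a large clique will do. Suppose $R$ works for $\ell$, and list its edges as $e_1,\dots,e_M$. We build graphs $P_0,\dots,P_M$, each with a homomorphism to $R$.

Let $P_0$ consist of disjoint copies of $K_t$, one mapped onto each $K_t$ in $R$. Given $P_{h-1}$, let $B$ be the bipartite graph induced by the vertices lying over the ends of $e_h$, and take $B'$ as above. Form $P_h$ by extending each side-respecting induced copy of $B$ in $B'$ to a copy of $P_{h-1}$, using new vertices each time. Working backwards, every $k$-colouring of the edges of $P_M$ has a copy of $P_0$ in which the colour of an edge depends only on its image in $R$. By the choice of $R$, this copy contains a monochromatic $K_t$.

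We check by induction on $h$ that $P_h$ is $(\ell+1)$-locally $t$-partite. This is clear for $h=0$. Suppose $T\subseteq P_h$ is a minimal subgraph that is not $t$-partite, and that $|T|\le \ell+1$. The map to $R$ is injective on $T$, as otherwise the image would be $t$-partite. So $T$ has at most two vertices in $B'$, and if it has two then their images are adjacent.

If $T-V(B')$ were disconnected, we could properly colour each component together with $T\cap B'$ by pulling back a $t$-colouring from $R$, and then permute these colourings to agree. So $T-V(B')$ is connected and lies in one copy of $P_{h-1}$. As $T$ has minimum degree at least three, each vertex of $T\cap B'$ has a neighbour in $T-V(B')$, and so lies in that copy too. The copy is induced, so it contains $T$, a contradiction.
\end{proof}

Call a hypergraph \emph{sparse} if its incidence graph has no cycle of length at most $2L^2$. Any $L^2$ or fewer edges of a sparse hypergraph can be ordered so that each meets the union of the earlier ones in at most one vertex.

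The third lemma provides signal senders. These were introduced by Burr, Erd\H{o}s and Lov\'asz \cite{BEL} and developed in \cite{BNR,RS,BL}, and gluing along a hypergraph of large girth is standard in that work. We need senders that are locally $t$-partite. The random part of the proof follows constructions of uniquely colourable graphs of large girth \cite{BS,Zhu}.

\begin{lemma}\label{star}
There is a locally $t$-partite coloured graph $J$ with distinct edges $ua_i$ and $ub_i$ of colour $i$, for each $i\in[k]$, such that the following holds. In every good colouring $g$ of $J$, we have $g(ua_i)=g(ub_i)$ for all $i$, and $g(ua_1),\dots,g(ua_k)$ are distinct.
\end{lemma}

\begin{proof}
Take an edge-minimal graph as in Lemma \ref{ramsey} and delete an edge $uu'$ to obtain a graph $H$. Let $w_1,\dots,w_m$ be the neighbours of $u$ in $H$, and let
$$\rho=\{(g(uw_1),\dots,g(uw_m)) : g\text{ is a good colouring of }H\}.$$
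By minimality, $\rho\neq\emptyset$. Every member of $\rho$ uses all $k$ colours, since a colour missing at $u$ could be given to $uu'$.

Let $M=m|\rho|$, $C=m4^M$ and $\varepsilon=1/(2Ck^2)$. Let $D$ be a large even constant and let $N\to\infty$. Let $V$ be the union of disjoint sets $V_1,\dots,V_k$ of size $N$. For every $\tau\in\rho$, $p\in[m]$ and $v\in V_{\tau_p}$, choose $D$ tuples from $V_{\tau_1}\times\dots\times V_{\tau_m}$ with $p$th entry $v$, uniformly and independently. We say that $v$ \emph{owns} these tuples. Each vertex owns at most $MD$ tuples.

\claim{1} With high probability, the following hold.
\begin{enumerate}[(a)]
\item For all $\tau\in\rho$ and all sets $U_p\subseteq V_{\tau_p}$ of size at least $\varepsilon N$, at least $N$ chosen tuples lie in $U_1\times\dots\times U_m$.
\item Every non-empty $Y\subseteq V$ with $|Y|\le k^2\varepsilon N$ has a vertex that owns fewer than $D/2$ tuples with a second entry in $Y$.
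\item The incidence multigraph of vertices and chosen tuples has fewer than $N$ cycles of length at most $2L^2$, and any two of them are at distance more than two.
\end{enumerate}

\pf For (a), the expected number of such tuples is at least $\varepsilon^mDN$. By Chernoff's bound, the probability of getting fewer than $\varepsilon^mDN/2$ is at most $\exp(-\varepsilon^mDN/8)$. There are at most $|\rho|2^{mN}$ choices of $\tau$ and the sets, so (a) follows if $D$ is large.

For (b), fix $Y$ of size $y$. A given vertex of $Y$ owns at least $D/2$ such tuples with probability at most $2^{MD}(my/N)^{D/2}=(Cy/N)^{D/2}$, independently of the other vertices. So (b) fails with probability at most
$$\sum_{1\le y\le N/(2C)}\left[\frac{ekN}{y}\left(\frac{Cy}{N}\right)^{D/2}\right]^y.$$
For large $D$ the bracket is at most $1/2$, and it tends to zero for each fixed $y$. Hence the sum is $o(1)$.

For (c), the expected number of chosen tuples with $d\ge1$ prescribed entries is $O(N^{1-d})$. So a fixed connected multigraph with $a$ nodes and $b$ edges has $O(N^{a-b})$ expected copies in the incidence multigraph. This is $O(1)$ for a cycle and $O(1/N)$ when there are two distinct cycles. Now apply Markov's inequality. \qedclaim

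Fix such a choice, and delete one tuple from each cycle in (c). Each vertex owns at most one deleted tuple. The remaining tuples have distinct entries and form a sparse hypergraph. Start with $V\cup\{u\}$, and for each remaining tuple add a copy of $H$ in which $u$ plays itself, the tuple plays $(w_1,\dots,w_m)$, and all other vertices are new. Call the result $J$.

By the definition of $\rho$, each copy has a good colouring in which the edges from $u$ to $V_i$ have colour $i$. Let $\chi$ be the union of these colourings. The edges spanned by any $L$ vertices are covered by at most $L^2$ copies. By sparseness, their union is formed by repeated gluing along $u$ or along an edge at $u$. So $J$ is a locally $t$-partite coloured graph by Lemma \ref{ops}.

\claim{2} For every good colouring $g$ of $J$ there is a permutation $\pi$ of $[k]$ with $g(uv)=\pi(i)$ for all $i$ and all $v\in V_i$.

\pf The map $f(v)=g(uv)$ sends every remaining tuple into $\rho$. Call a colour \emph{popular} in $V_i$ if $f$ takes it at least $\varepsilon N$ times there, and choose a popular colour $\pi(i)$ for each $i$. By (a) and (c), $\pi$ maps $\rho$ into $\rho$. Members of $\rho$ use all colours, so $\pi$ is a permutation, and it maps $\rho$ onto $\rho$. This holds for every choice of $\pi$, so each $V_i$ has only one popular colour. Hence $Y=\bigcup_i\{v\in V_i:f(v)\ne\pi(i)\}$ has size at most $k^2\varepsilon N$.

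Suppose $Y\neq\emptyset$ and take $v\in Y$ as in (b). Say $v\in V_i$ and $f(v)=\pi(j)$, where $j\ne i$. Take any member of $\rho$ and change its entries equal to $i$ into $j$, one at a time. The final tuple is not in $\rho$. So there are $\tau\in\rho$ and $p$ with $\tau_p=i$ such that changing $\tau_p$ to $j$ gives a tuple $\tau'\notin\rho$. One of the $D$ tuples chosen for $(\tau,p,v)$ remains and has no second entry in $Y$. The map $\pi^{-1}\circ f$ sends it to $\tau'$, a contradiction. \qedclaim

To finish, take any distinct $a_i,b_i\in V_i$.
\end{proof}

The fourth lemma ties two given edges together.

\begin{lemma}\label{link}
Let $e$ and $e'$ be distinct edges of the same colour in a locally $s$-partite coloured graph. We can add a bounded number of new vertices, and coloured edges that each have a new end, so that the following hold.
\begin{enumerate}
\item The result is a locally $s$-partite coloured graph.
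\item The edges $e$ and $e'$ have the same colour in every good colouring.
\item The old neighbours of any new vertex all lie in $e$ or all lie in $e'$.
\end{enumerate}
The bound depends only on $L$ and $t_1,\dots,t_k$.
\end{lemma}

\begin{proof}
Let $i$ be the common colour. Write $e=p_0p_1$ and $e'=p_{2L+4}p_{2L+5}$, and take new vertices $p_2,\dots,p_{2L+3}$. For each $c\in[2L+4]$, add a copy $J_c$ of $J$ in which $p_{c-1},p_c,p_{c+1}$ play $a_i,u,b_i$ and all other vertices are new. Parts 2 and 3 are immediate.

A set of at most $L$ vertices misses both ends of one of the $L+1$ disjoint edges $p_2p_3,\dots,p_{2L+2}p_{2L+3}$, say $p_cp_{c+1}$. So it spans a subgraph of the graph formed by gluing on the chain $J_1,\dots,J_c$ at $e$ and, separately, the chain $J_{2L+4},\dots,J_{c+1}$ at $e'$. Each gluing is along an edge, so Lemma \ref{ops} gives part 1.
\end{proof}

We call this operation \emph{linking} $e$ and $e'$. The last lemma will let us force the colours at a new vertex without any further links. A labelling of the vertices of a coloured graph by $[k]$ is \emph{admissible} if, for every $c$, there is no $K_{t_c-1}$ in colour $c$ whose vertices all have label $c$. Equivalently, joining a new vertex to every vertex in the colour of its label gives a good colouring. Coloured graphs with no admissible labelling are the basic tool of \cite{FGLPS}.

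\begin{lemma}\label{marker}
For each $j\in[k]$ there is a locally $(t-1)$-partite coloured graph $P$, containing a clique $Q$ of size $t_j-2$ in colour $j$, such that the following hold.
\begin{enumerate}
\item $P$ has an admissible labelling $\varphi$ that equals $j$ on $Q$.
\item For every admissible labelling of $P-Q$, every $q\in Q$ and every $c\ne j$, there is a $K_{t_c-2}$ in $P-Q$ in colour $c$ whose vertices have label $c$ and are joined to $q$ in colour $c$.
\end{enumerate}
\end{lemma}

\begin{proof}
Erd\H{o}s and Hajnal \cite{EH} proved that there are hypergraphs of any uniformity at least two with arbitrarily large girth and chromatic number. Take a sparse one of uniformity $\sum_c(t_c-1)$ and chromatic number more than $k$. In each of its edges place $k$ disjoint cliques, the $c$th being a $K_{t_c-1}$ in colour $c$. By Lemma \ref{ops} this gives a locally $(t-1)$-partite coloured graph. It has no admissible labelling, since every labelling is constant on some edge of the hypergraph.

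Let $F$ be a minimal induced subgraph with no admissible labelling, and let $f\in V(F)$. Start with the clique $Q$. At each $q\in Q$ attach a separate copy of $F$ in which $q$ plays $f$, leaving out the edges of colour $j$ at $f$. Call the result $P$, and note that Lemma \ref{ops} applies.

For part 1, use an admissible labelling on each copy of $F-f$, and note that no edge of colour $j$ leaves $Q$. For part 2, consider the copy of $F-f$ attached to $q$ and give $f$ the label $c$. The resulting labelling of $F$ is not admissible, and the offending clique contains $f$. Its other vertices form the required $K_{t_c-2}$.
\end{proof}

We call $P$ a \emph{$j$-marker} and $Q$ its \emph{core}, and we fix one vertex of the core as its \emph{tip}.

\section{Small subgraphs}\label{main}

We now turn to Theorem \ref{local} and its corollaries. A \emph{symmetry} is a permutation $\pi$ of $[k]$ with $t_{\pi(i)}=t_i$ for all $i$. Given a good colouring, a pair of vertices is \emph{blocked in colour $c$} if both are joined in colour $c$ to all of some $K_{t_c-2}$ in colour $c$. Such a pair is not an edge of colour $c$, so a pair blocked in every colour is not an edge. Both theorems rest on the following lemma.

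\begin{lemma}\label{key}
Let $X$ be a locally $s$-partite graph with a good colouring. There is a co-critical graph $G$ with properties 1--3 of Theorem \ref{local}, a good colouring $\chi$ of $G$ and a spanning subgraph $G^*$ such that the following also hold.
\begin{enumerate}\setcounter{enumi}{3}
\item Every good colouring of $G$ agrees on $G^*$ with $\pi\circ\chi$ for some symmetry $\pi$.
\item For every vertex $v$ and colour $i$ there is a set $Q_i(v)$ of $t_i-2$ other vertices such that $Q_i(v)\cup\{v\}$ is a clique of $G^*$ in colour $i$.
\end{enumerate}
\end{lemma}

\begin{rem}\label{sync}
For every $v$, the graph $G^*-v$ has edges of all colours. Indeed, if all edges of $G^*$ of colour $i$ contained $v$, then by property 5 the vertex $v$ would be joined to every other vertex in colour $i$, contradicting property 5 for another colour. So the symmetry in property 4 is determined by the colouring of $G-v$.
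\end{rem}

Before proving the lemma, we derive the theorem and its corollaries.

\begin{repA}
Let $L>s\ge t$ be integers and let $X$ be an $L$-locally $s$-partite graph with a good colouring. For every large enough $n$ there is a co-critical graph $G$ with $n$ vertices and $O(n)$ edges that has the following properties.
\begin{enumerate}
\item $X$ is an induced subgraph of $G$.
\item $G$ is $K_{s+1}$-free.
\item $G$ is $L$-locally $(s+t-2)$-partite.
\end{enumerate}
\end{repA}

\begin{proof}
Take $G$ from Lemma \ref{key} and replace one vertex $v$ by $n-|G|+1$ pairwise non-adjacent copies. The new graph has $O(n)$ edges, contains $G$ as an induced subgraph and maps homomorphically to $G$. So it has a good colouring and properties 1--3.

Every non-edge lies in a copy of $G$, and so cannot be added, unless it joins two copies $v',v''$ of $v$. In any good colouring, the copies of $G$ through $v'$ and $v''$ have the same symmetry by Remark \ref{sync}. Hence the cliques $Q_i(v)$ block $v'v''$ in every colour.
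\end{proof}

\begin{proof}[Proof of Corollary \ref{minimal}]
Let $r=R(t_1,\dots,t_k)$. Every graph of chromatic number at most $r-1$ inherits a good colouring from $K_{r-1}$. So, as observed in \cite{GSS}, every co-critical graph has chromatic number at least $r-1$. Also $r\ge2t$, since the cycle $C_{2t-1}$ is triangle-free and its complement is $K_t$-free.

Apply Theorem \ref{local} with $s=t$ and $X$ a single vertex. Among the co-critical subgraphs of the resulting graph, let $H$ be minimal under inclusion. Then $H$ is strongly minimal, and it has clique number $t$ by property 2 and Remark \ref{Kt}. Its chromatic number is at least $2t-1$, so $|H|>L$ by property 3. As $L$ is arbitrary, there are infinitely many such graphs.
\end{proof}

\begin{proof}[Proof of Corollary \ref{folkman}]
Let $s=\max\{\omega(X),t\}$ and $L=s+1$. Every $K_{s+1}$-free graph is $L$-locally $s$-partite, so Theorem \ref{local} and Remark \ref{Kt} give the result.
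\end{proof}

It remains to prove Lemma \ref{key}. We first build a graph $W$ in which many colours are forced. We then add a set $Z$ of vertices that block all non-edges of $W$. Finally we complete the graph arbitrarily and show that only harmless edges inside $Z$ can be added.

\begin{proof}[Proof of Lemma \ref{key}]
Let $N$ be large. Throughout, ``bounded'' means bounded independently of $N$. Start with the disjoint union of the following coloured graphs.
\begin{itemize}
\item The graph $X$, with a good colouring, and the graph $J$ from Lemma \ref{star}.
\item Graphs $B_1,\dots,B_5$. The graph $B_h$ consists of disjoint cliques $R^j_{h,A}$, one for each $j\in[k]$ and each $A\subseteq[t-2]$ of size one or two, where $R^j_{h,A}$ is a $K_{t_j-2}$ in colour $j$. Let $B$ be the set of all their vertices.
\item Nine \emph{sectors} of \emph{level} $\ell$, for each $\ell\in[t-2]$. A sector $S$ is a disjoint union of markers. For each colour $j$, it has $N$ $j$-markers reserved for each other sector, and $N$ more reserved for the vertices that lie in no sector.
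\item For each set $I$ of at most four sectors, a set $\Gamma_I$ of $N$ isolated vertices.
\end{itemize}
This graph has $O(N)$ vertices and bounded degrees. Let $D=|B|+3$. We carry out three steps.

\medskip\emph{Step 1.} For every sector $S$, colour $j$ and vertex $x\notin S$, do the following $D$ times. Among the $j$-markers of $S$ reserved for $x$, choose one whose core is currently at distance more than $L$ from $B\cup\{x\}$. Join $x$ to this core in colour $j$, and call the marker an \emph{anchor} of $x$. Let $U$ be the resulting graph.

\medskip\emph{Step 2.} For each colour, list the edges of $U$ of that colour and link every two consecutive edges in the list.

\medskip\emph{Step 3.} Take the vertices $a$ created in Step 2 one at a time. Let $I$ be the set of sectors meeting the two edges whose link created $a$. Identify $a$ with a vertex of $\Gamma_I$ that is currently at distance more than $L$ from $B\cup\{a\}$. Let $W$ be the resulting graph, so that $U$ is a spanning subgraph of $W$.

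\medskip
These choices can be made with all degrees staying bounded. Step 1 makes at most $CN$ choices, for some constant $C$, each from a list of $N$ candidates. So at least $N/2$ candidates in the list have been chosen fewer than $2C$ times. If we only ever choose among these, the degrees stay bounded. The distance condition then excludes a bounded number of candidates, so a choice is available. It follows that $U$ has $O(N)$ edges, each in at most two links, so Step 2 creates $O(N)$ vertices and keeps the degrees bounded. The argument for Step 1 now applies to Step 3, with a larger constant.

Say that a vertex $x$ \emph{spoils} a sector $S$ if $x\in S$, or if $x$ has a $W$-neighbour in $S$ that is not in the core of an anchor of $x$.

\claim{1} The following hold.
\begin{enumerate}[(a)]
\item $W$ is a locally $s$-partite coloured graph. No edge has been added inside $X$, inside $B$ or inside a sector.
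\item Every good colouring of $W$ agrees on $U$ with $\pi\circ\chi$ for some symmetry $\pi$.
\item Two vertices have at most one common anchor, and two vertices of $B$ have none.
\item Every vertex spoils at most four sectors, and the vertices of $B$ spoil none.
\item Every vertex belongs to, or has a neighbour in, at most one of $B_1,\dots,B_5$.
\end{enumerate}

\pf Joining $x$ to a core amounts to gluing a $K_{t_j-1}$ along the core and identifying its extra vertex with $x$. So the first statement in (a) follows from Lemmas \ref{ops} and \ref{link}. Every edge from Step 1 joins a sector to a vertex outside it, and every edge of $W$ not in $U$ has an end in some $\Gamma_I$. This gives the second statement.

For (b), a good colouring of $W$ pulls back to a good colouring of the graph after Step 2. By the links, all edges of $U$ of colour $j$ receive one colour $\pi(j)$. By the copy of $J$ in $U$, the map $\pi$ is a permutation. Step 1 creates a $K_{t_j-1}$ in colour $j$, so $t_{\pi(j)}\ge t_j$ for all $j$. Summing over $j$ shows that equality holds throughout.

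For (c), suppose two vertices have two common anchors. When the last of these four joins was made, the vertex and the core involved were at distance at most three, which is not allowed. Also, a core that has been joined to a vertex of $B$ is never chosen again.

For (d), a vertex of a marker can spoil only its own sector and the sector, if any, for which the marker is reserved. A vertex of $\Gamma_I$ can spoil only the sectors in $I$. Every other vertex is adjacent only to the cores of its anchors and to vertices in no sector.

For (e), the statement holds at the start. In Step 1, a core gains a neighbour in $B$ only if it had none before. By part 3 of Lemma \ref{link}, the old neighbours of a vertex created in Step 2 lie in one edge of $U$, which meets at most one $B_h$. In Step 3, such a vertex is identified with a vertex that has no neighbour in $B$. \qedclaim

Next we add the set $Z$. Do the following for every pair $x,y$ of distinct non-adjacent vertices of $W$ and every colour $i$. By (e), we can choose three indices $h$ such that $B_h$ contains neither $x$ nor $y$ nor any of their neighbours. Add a new clique $z_1,\dots,z_{t_i-2}$ in colour $i$, and say that $z_\ell$ has \emph{level} $\ell$. Join each $z=z_\ell$ to $W$ as follows.
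\begin{enumerate}[(i)]
\item Join $z$ to $x$ and $y$ in colour $i$.
\item For each chosen $h$, each $A$ containing $\ell$ and each $j$, join $z$ to $R^j_{h,A}$ in colour $j$, unless $|A|=2$ and $j=i$.
\item Let $E(z)$ be the set of neighbours given by (i) and (ii). By (d), we can choose a sector $S(z)$ of level $\ell$ that no vertex of $E(z)$ spoils. Join $z$ to each $v\in S(z)$ in colour $\varphi(v)$, with the following exception. If a $j$-marker in $S(z)$ is an anchor of some $w\in E(z)$ with $\chi(zw)=j$, then do not join $z$ to its tip.
\end{enumerate}
Let $Z$ be the set of all new vertices and $G_0$ the resulting graph. Note that $|E(z)|<D$, and that the components of $W[E(z)]$ are $\{x\}$, $\{y\}$ and the cliques in (ii).

\claim{2} The colouring of $G_0$ is good, and the neighbourhood in $W$ of each $z\in Z$ is $K_t$-free.

\pf Let $K$ be a clique of $W$ in the neighbourhood of $z$. We show that $|K|\le t-1$, and that $|K|\le t_c-2$ if $K\cup\{z\}$ is monochromatic in colour $c$.

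If $K\subseteq S(z)$, then $K$ lies in one marker. Both bounds hold, because markers are $K_t$-free and $\varphi$ is admissible. If $K\subseteq E(z)$, both follow from the description of $W[E(z)]$. Otherwise $K$ meets $S(z)$ and contains some $w\in E(z)$. As no vertex of $E(z)$ spoils $S(z)$, the set $K\cap S(z)$ lies in the core of a common anchor of the vertices of $K\cap E(z)$. Adjacent vertices of $E(z)$ lie in $B$, so $K\cap E(z)=\{w\}$ by (c). Hence $|K|\le t-1$. In the monochromatic case the anchor is a $c$-marker and $\chi(zw)=c$, so $z$ is not joined to its tip. Then $|K|\le1+(t_c-3)$.

Now consider a monochromatic clique with at least two vertices in $Z$. These vertices were added for the same $x$, $y$ and $i$, and the colour is $i$. Their sectors are distinct and avoid $B\cup\{x,y\}$, and they are not joined to a common clique $R^i_{h,A}$ in (ii). So the clique meets $W$ in at most one vertex, namely $x$ or $y$, and has size at most $t_i-1$. \qedclaim

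Add edges to $G_0$, in any way, for as long as a good colouring exists. Let $G$ be the final graph. Let $G^*$ consist of $U$ and the edges from each $z\in Z$ to $E(z)$.

\claim{3} Every good colouring $g$ of $G$ agrees on $G^*$ with $\pi\circ\chi$ for some symmetry $\pi$. Every edge of $G$ that is not in $G_0$ joins two vertices of $Z$ of different levels.

\pf By (b), after applying a symmetry we may assume that $g=\chi$ on $U$. Fix $z\in Z$.

Let $P$ be a $j$-marker in $S(z)$ with core $Q$. The vertex $z$ is joined to all of $P-Q$, and $v\mapsto g(zv)$ is an admissible labelling of $P-Q$. By Lemma \ref{marker}, for each $q\in Q$ the pair $zq$ is blocked in every colour other than $j$. So every edge from $z$ to $Q$ has colour $j$.

Let $w\in V(W)\setminus S(z)$ and $j\in[k]$. The vertex $w$ has $D>|E(z)|$ anchors that are $j$-markers in $S(z)$. By (c), one of them is not an anchor of any vertex of $E(z)\setminus\{w\}$. Then $z$ is joined to its whole core, and so $zw$ is blocked in colour $j$, unless $w\in E(z)$ and $\chi(zw)=j$. It follows that $g(zw)=\chi(zw)$ if $w\in E(z)$, and that $zw$ is not an edge of $G$ otherwise. In particular, $g=\chi$ on $G^*$.

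Let $q$ be a tip omitted in (iii) because of $w\in E(z)$. Let $Q$ be the core containing $q$ and let $j=\chi(zw)$. We saw that $zq$ is blocked in every colour other than $j$. It is blocked in colour $j$ by $(Q\setminus\{q\})\cup\{w\}$. Hence no edge has been added between $Z$ and $W$.

Consider the clique added for $x$, $y$ and $i$. Each of its edges $z_\ell z_{\ell'}$ is blocked in every colour $j\ne i$ by a clique $R^j_{h,\{\ell,\ell'\}}$, and so has colour $i$. Therefore this clique blocks $xy$ in colour $i$. As there is such a clique for every $i$, no edge has been added inside $W$.

Finally, take two vertices of $Z$ of the same level $\ell$. Each uses three of the five indices $h$, so they have an index $h$ in common. The cliques $R^j_{h,\{\ell\}}$ block the pair in every colour. \qedclaim

So $G$ is not complete, and is therefore co-critical. It contains $W$, and hence $X$, as an induced subgraph. The rest of $G$ is a union of $t-2$ independent sets, one for each level, so $G$ is locally $(s+t-2)$-partite.

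By Claim 3, some good colouring of $G$ agrees with $\chi$ on $G^*$. Taking this as $\chi$ gives property 4. For property 5, use the core of an anchor if $v\in V(W)$, and a clique $R^i_{h,\{\ell\}}$ if $v\in Z$ has level $\ell$. Only property 2 remains.

\claim{4} Every clique $K$ of $G$ has at most $s$ vertices.

\pf If $K\cap Z=\emptyset$, this follows from (a), since $L>s$. If $|K\cap Z|=1$, then $|K|\le t$ by Claims 2 and 3. So suppose that $z,z'\in K\cap Z$ are distinct. The vertices of $K\cap Z$ have distinct levels. Hence $|K\cap Z|\le t-2$, and the sectors $S(z)$ and $S(z')$ are disjoint. It follows that $K\setminus Z\subseteq E(z)\cup E(z')$.

If $|K\setminus Z|\le2$, then $|K|\le t$. Otherwise one of $E(z)$ and $E(z')$ contains two vertices of $K$, and these lie in one clique $R=R^j_{h,A}$. They are in no sector, so they belong to $E(z'')$ for every $z''\in K\cap Z$. As they are adjacent, $R$ is a component of $W[E(z'')]$ and the level of $z''$ is in $A$. Hence $|K\cap Z|\le2$ and $K\setminus Z\subseteq R$, so again $|K|\le t$. \qedclaim

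This proves the lemma.
\end{proof}

\section{Small degrees}\label{degrees}

To prove Theorem \ref{degree}, we arrange the vertices in a grid whose rows and columns are modelled on the graph from Lemma \ref{key}. Once more we complete the graph arbitrarily. This time the added edges are confined to the rows and columns.

\begin{repB}
For every large enough $n$ there is a $K_{t+1}$-free co-critical graph on $n$ vertices in which every vertex has degree $\Theta(\sqrt n)$.
\end{repB}

\begin{proof}
Apply Lemma \ref{key} with $s=t$, $L=t+1$ and $X$ a single vertex to obtain $G$, $G^*$ and $\chi$. We define a coloured graph $C$ with two maps $\alpha,\beta:V(C)\to V(G)$. It is the disjoint union, over all ordered pairs $(v,w)\in V(G)^2$, of the following graphs.
\begin{itemize}
\item An isolated vertex, sent to $v$ by $\alpha$ and to $w$ by $\beta$.
\item For each colour $i$, a $K_{t_i-2}$ in colour $i$, sent bijectively to $Q_i(v)$ by $\alpha$ and to $Q_i(w)$ by $\beta$.
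\end{itemize}

Let $q=\lfloor\sqrt{n/|C|}\rfloor$ and place a copy of $C$ in each cell of a $q\times q$ grid. Add isolated vertices to the cells, with arbitrary values of $\alpha$ and $\beta$, so that there are $n$ vertices in total and at most $2|C|$ in each cell. Join vertices $x,y$ in different cells of the same row whenever $\alpha(x)\alpha(y)$ is an edge of $G$, and give $xy$ the colour of that edge. Do the same in the columns, using $\beta$. Call this graph $H_0$.

Every clique of $H_0$ lies in one row or one column. Each row and column has a colour-preserving homomorphism to $G$, so the colouring is good. Add edges to $H_0$ for as long as a good colouring exists. Let $H$ be the final graph and $g$ a good colouring of it.

A \emph{section} of a row is a subgraph of $H_0$ in that row which $\alpha$ maps isomorphically to $G$. Every cell contains a vertex over each vertex of $G$, and $q$ is large. So two vertices $x,y$ of a row with $\alpha(x)\neq\alpha(y)$ lie in a section, provided that $xy\in E(H_0)$ or $\alpha(x)\alpha(y)\notin E(G)$: choose the other vertices from distinct unused cells.

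\claim{1} For each row $a$ there is a symmetry $\pi_a$ such that $g=\pi_a\circ\chi$ on all edges of $H_0$ in that row which $\alpha$ maps into $G^*$. The same holds for each column $b$, with $\beta$ and a symmetry $\sigma_b$.

\pf By property 4, each section of the row has a symmetry. By Remark \ref{sync}, two sections that differ in one vertex have the same symmetry. Given any two sections, choose a third whose vertices lie in distinct cells used by neither. Each of the first two can be changed into the third one vertex at a time, passing only through sections. So all sections of the row have the same symmetry, and every edge in question lies in a section. The argument for columns is identical. \qedclaim

\claim{2} Every edge of $H$ lies in a row or a column.

\pf Let $x$ and $y$ lie in different rows and different columns. Let $a$ be the row of $x$ and $b$ the column of $y$, so that the cell $(a,b)$ contains neither vertex. Given a colour $c$, put $i=\pi_a^{-1}(c)$ and $i'=\sigma_b^{-1}(c)$. Then $t_i=t_{i'}=t_c$.

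If $t_c=3$, then $Q_i(\alpha(x))$ and $Q_{i'}(\beta(y))$ are single vertices. The cell $(a,b)$ has a vertex sent to them by $\alpha$ and $\beta$, respectively. By Claim 1, this vertex blocks $xy$ in colour $c$.

If $t_c\ge4$, then the cell $(a,b)$ contains an edge of $H_0$ of colour $i$. Applying Claim 1 to this edge gives $\pi_a(i)=\sigma_b(i)$, so $i=i'$. The cell has a clique in colour $i$ sent to $Q_i(\alpha(x))$ by $\alpha$ and to $Q_i(\beta(y))$ by $\beta$. By Claim 1, this clique blocks $xy$ in colour $c$. \qedclaim

\claim{3} The map $\alpha$ is a homomorphism from each row of $H$ to $G$, and $\beta$ is a homomorphism from each column of $H$ to $G$.

\pf It suffices to treat rows. Let $x$ and $y$ be distinct vertices in row $a$ with $\alpha(x)\alpha(y)\notin E(G)$. If $\alpha(x)\ne\alpha(y)$, then $xy$ is a non-edge of a section. As $G$ is co-critical, $xy\notin E(H)$. If $\alpha(x)=\alpha(y)=v$, then for each $i$ another cell of the row has a clique sent onto $Q_i(v)$ by $\alpha$. It blocks $xy$ in colour $\pi_a(i)$, so again $xy\notin E(H)$. \qedclaim

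By Claim 2, $H$ is not complete, so it is co-critical. Claim 2 also shows that every clique of $H$ lies in a row or a column, so $H$ is $K_{t+1}$-free by Claim 3. Each vertex has a neighbour in every other cell of its row, and has no neighbours outside its row and column. So all degrees lie between $q-1$ and $4|C|q$, and $q=\Theta(\sqrt n)$.
\end{proof}

\end{document}
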